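\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diver}{\mathrm{div}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\gr}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm d}

\begin{document}

\title{\textbf{The gradient estimate for the Green kernel in the full range of spectral Ricci bounds, and $1/3$-stable minimal hypersurfaces in $\R^4$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cabr\'e, Catino, Mari, Mastrolia and Roncoroni proved a sharp gradient estimate for the Green kernel under a spectral Ricci bound depending on a parameter $\tau$, and suggested that it should hold for all $\tau\in[0,1]$. We prove this in every dimension $n\ge3$, with no sign condition on the potential. We classify the equality cases and show that the estimate fails for every $\tau>1$. We also settle the borderline case of the $\delta$-stable Bernstein problem in $\R^4$: a complete, two-sided, $1/3$-stable minimal hypersurface is a hyperplane or a catenoid.
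\end{abstract}

\section{Introduction}

The last open dimension of the stable Bernstein problem was recently treated by Hong, Li \& Wang \cite{HLW2}, using the Green kernel. Much of the theory needs less than stability. A minimal hypersurface $M^n\to\R^{n+1}$ is called \emph{$\delta$-stable} if $-\Delta-\delta|A|^2\ge0$ in the spectral sense. The natural threshold is $\delta=\frac{n-2}{n}$, because the catenoid is $\frac{n-2}{n}$-stable \cite{TZ}.

Throughout, manifolds are connected, $n\ge3$, and
\[
\gamma\doteq\frac{n-1}{n-2}.
\]
Since $\Ric=-A^2\ge-\frac{n-1}{n}|A|^2g$, a $\delta$-stable hypersurface satisfies the \emph{spectral Ricci bound}
\begin{equation}\label{spec}
\Ric\ge-\gamma\tau Vg,\qquad -\Delta-V\ge0,
\end{equation}
with $V=\delta|A|^2$ and $\tau=\frac{n-2}{n\delta}$. The catenoid threshold is $\tau=1$.

Under \eqref{spec}, Cabr\'e, Catino, Mari, Mastrolia \& Roncoroni \cite[Theorem 1.2]{CCMMR} extended Colding's sharp gradient estimate for the Green kernel \cite{Co}. They assume
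\[
V\ge0,\qquad \tau\in\left[0,\tfrac34\right)\ \text{ if } n=3,\qquad \tau\in[0,1)\ \text{ if } n\ge4,
\]
and they suggest, in their Section 3.2, that the right range is $[0,1]$ in all dimensions. Our main result confirms this and removes the condition on $V$. Minimal harmonic functions are defined in Section \ref{sec_spec}. The basic example is the minimal Green kernel with pole in $U$.

\begin{theorem}\label{main}
Let $(M^n,g)$ be complete and non-compact, $n\ge3$. Let $\tau\in[0,1]$ and let $V$ be a real function, of arbitrary sign.
\begin{itemize}
\item[(i)] Let $\emptyset\ne U\Subset M$ be a smooth open set. Assume that, in $M\setminus U$, $\Ric\ge-\gamma\tau Vg$ and $0<u\in C^2(M\setminus U)$ solves $\Delta u+Vu\le0$. Then every minimal harmonic function $h$ in $M\setminus U$ satisfies
\[
|\nabla h|^{\frac{n-2}{n-1}}\le C\,u^\tau h^{1-\tau}\quad\text{in } M\setminus U,\qquad C=\max_{\partial U}\Big\{|\nabla h|^{\frac{n-2}{n-1}}u^{-\tau}h^{\tau-1}\Big\}.
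\]
\item[(ii)] Assume that $V\in C^{0,\alpha}_{\rm loc}(M)$, that $\Ric\ge-\gamma\tau Vg$ in $M$, and that $M$ is non-parabolic. Let $\gr$ be the minimal positive Green kernel of $-\Delta$ and let $u$ be a positive Green kernel of $-\Delta-V$, both with pole $o$. Then
\begin{equation}\label{green}
|\nabla\gr|^{\frac{n-2}{n-1}}\le(n-2)|\Sp^{n-1}|^{\frac1{n-1}}\,u^\tau\gr^{1-\tau}\qquad\text{in } M\setminus\{o\}.
\end{equation}
Equality holds at some point if and only if $M$ is rotationally symmetric about $o$, with
\[
g=\di r^2+f(r)^2g_{\Sp^{n-1}},\qquad \tau V=(n-2)\frac{f''}{f},\qquad u^\tau\gr^{1-\tau}=\frac{f^{2-n}}{(n-2)|\Sp^{n-1}|}.
\]
If $\tau<1$, this forces $M=\R^n$ and $\tau V\equiv0$.
\end{itemize}
\end{theorem}

\begin{remark}
The range of $\tau$ is optimal. For every $\tau>1$ and $n\ge3$, hyperbolic space violates (i) and (ii), whatever constant is used. In fact, for $\tau>1$ there is no universal bound for $|\nabla\gr|$ in terms of $u$ and $\gr$. See Examples \ref{ex1} and \ref{ex2}.
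\end{remark}

\begin{remark}
At $\tau=1$ there are many extremals. Take any non-parabolic model with $ff''+1-(f')^2\ge0$, which says that the radial Ricci curvature is the smallest one. With $V$ and $u$ given by the formulas in (ii), it satisfies the hypotheses and gives equality. Hyperbolic space is an example.
\end{remark}

The proof in \cite{CCMMR} applies an $L^2$ Liouville theorem, and the restrictions on $\tau$ come from the integrability that this requires. (It appears to extend to $\tau=1$ when $n\ge5$ and $V\ge0$.) We use no integral estimate. For $\tau=1$, the inequality says that $h$ is Lipschitz for the possibly incomplete metric $u^{2\gamma}g$, and we prove this by minimizing a functional on curves.

The second variation of length in such conformal metrics has a long history, see Shen \& Ye \cite{SY} and Catino, Mari, Mastrolia \& Roncoroni \cite{CMMR}. At the exponent $\gamma$ it parallels the $CD(0,1)$ and substatic comparison theory of \cite{Wy,BF}. Moving both endpoints is the two-point maximum principle, as in \cite{IL,AC}. Our contribution is to combine these ideas with the minimality of $h$, which takes the place of any information at infinity.

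The case $\tau=1$ of Theorem \ref{main} quickly gives the following.

\begin{corollary}\label{ends}
Let $(M^n,g)$ be complete, $n\ge3$.
\begin{itemize}
\item[(i)] Assume \eqref{spec} with $\tau=1$ and $V\in C^{0,\alpha}_{\rm loc}(M)$. If $M$ has two non-parabolic ends, then $M=\R\times P$ with $P$ compact, $g=\di t^2+f(t)^2g_P$, and $V=(n-2)f''/f$.
\item[(ii)] If $M^n\to\R^{n+1}$ is a two-sided, $\frac{n-2}{n}$-stable minimal hypersurface, then $M$ has one end or is a catenoid.
\end{itemize}
\end{corollary}

Under growth conditions on $V$ or $|A|$, these statements are due to Li \& Wang \cite{LW} and Cheng \& Zhou \cite{CZ}. Cheng and Zhou asked whether the condition on $|A|$ can be dropped, and \cite{CMMR} did so for $n=3$. Warped splitting theorems under spectral Ricci bounds have also just been obtained by Mannella \& Pozzetta \cite{MP}. They cover (i) at least for $n=3$, and we claim no priority where the results overlap.

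It is asked in \cite{CMMR} whether, in low dimensions, hyperplanes and catenoids are the only complete $\frac{n-2}{n}$-stable minimal hypersurfaces. Building on \cite{HLW1}, Ranieri \cite{Ra} proved flatness for $\delta>\frac{n-2}{n}$ and $n=3,4$. The curvature estimates used there fail at the threshold, because of rescaled catenoids. We answer the question for $n=3$.

\begin{theorem}\label{bern}
A complete, two-sided, $1/3$-stable minimal immersion $M^3\to\R^4$ is a hyperplane or a catenoid.
\end{theorem}

\noindent\textbf{Structure of the paper.} Section \ref{sec_bern} proves Theorem \ref{bern}, taking Corollary \ref{ends} for granted. Section \ref{sec_spec} is independent of it. There we prove the key Lemma \ref{key}, Theorem \ref{main} and Corollary \ref{ends}, and give the counterexamples. The second variation formula behind the key lemma is computed in the Appendix.

\section{The borderline Bernstein theorem in $\R^4$}\label{sec_bern}

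Recall that, for $V\in C^{0,\alpha}_{\rm loc}(M)$, $-\Delta-V\ge0$ if and only if $\Delta u+Vu=0$ has a positive solution \cite{FS}. In particular, $\delta$-stability lifts to coverings.

\begin{proposition}\label{oneend}
Let $X:M^3\to\R^4$ be a complete, simply connected minimal immersion with one end. If $M$ is $\delta$-stable for some $\delta>1/4$, then it is a hyperplane.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{bern}]
By Corollary \ref{ends}(ii) and Proposition \ref{oneend}, the lift of the immersion to the universal cover is a catenoid or a hyperplane. In both cases the lift is injective, so the covering is trivial.
\end{proof}

Steps 1 and 2 below follow the method of Chodosh \& Li \cite{CL1}, which uses the Gulliver--Lawson metric and was adapted to $\delta$-stability in \cite{HLW1}. We keep the sharp constant in the area bound, and then turn it into a density bound below $2$.

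\begin{proof}[Proof of Proposition \ref{oneend}]
Set $\kappa=\frac1{2\delta}<2$ and $\lambda=1-\frac\kappa4>\frac12$. Let $u>0$ solve $\Delta u+\delta|A|^2u=0$.

\smallskip
\noindent\emph{Step 1: a conformal metric.} For $b>0$ let
\[
\rho=(|X|^2+b^2)^{1/2},\qquad \hat g=\rho^{-2}g,\qquad \phi=\rho^{1/2}u.
\]
Since $|\nabla\rho|\le1$, the metric $\hat g$ is complete. The scalar curvature of $g$ is $-|A|^2$ and $\Delta\rho^2=6$. Hence the scalar curvature of $\hat g$ is
\[
\hat R=-\rho^2|A|^2+12-10|\nabla\rho|^2\ge2-\rho^2|A|^2 .
\]
By the covariance of the conformal Laplacian,
\[
-\frac{\hat\Delta\phi}{\phi}+\frac{\hat R}8=\Big(\delta-\frac18\Big)\rho^2|A|^2\ge\Big(\delta-\frac18\Big)(2-\hat R).
\]
Multiplying by $\kappa$ and rearranging gives
\begin{equation}\label{scal}
-\kappa\frac{\hat\Delta\phi}{\phi}+\frac{\hat R}2\ge\lambda .
\end{equation}

\noindent\emph{Step 2: a separating surface.} In this step all quantities refer to $\hat g$. Fix a compact connected set $K$ and $\eps\in(0,\lambda)$, and put $T=\pi/\sqrt{2\eps}$. Choose a smooth proper function $d$, bounded below, with $|\nabla d|\le1$, $d<-T$ on $K$, and $0,\pm T$ regular values. On $\{|d|<T\}$ the function $\mu=-\sqrt{2\eps}\tan(\sqrt{\eps/2}\,d)$ satisfies
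\[
|\nabla\mu|\le\eps+\mu^2/2,\qquad \mu\to\pm\infty\ \text{ as } d\to\mp T.
\]
By the existence and regularity theorem for $\mu$-bubbles \cite{Zh,CL2}, the functional
\[
\Omega\mapsto\int_{\partial^*\Omega}\phi^\kappa-\int\big(\chi_\Omega-\chi_{\{d<0\}}\big)\mu\,\phi^\kappa
\]
has a minimizer with smooth boundary among sets that agree with $\{d<0\}$ outside a compact subset of $\{|d|<T\}$.

Let $\Sigma$ be a component of $\partial\Omega$, with outer normal $\nu$, second fundamental form $\mathrm{II}$ and mean curvature $H$. Put $q=\log\phi$ and $Y=\partial_\nu q$. The first and second variations give $H+\kappa Y=\mu$ and
\[
0\le\int_\Sigma\phi^\kappa\Big[|\nabla_\Sigma\psi|^2-\big(|\mathrm{II}|^2+\Ric(\nu,\nu)-\kappa\nabla^2q(\nu,\nu)+\partial_\nu\mu\big)\psi^2\Big].
\]
We take $\psi=\phi^{-\kappa/2}$ and use
\begin{align*}
\nabla^2q(\nu,\nu)&=\hat\Delta\phi/\phi-Y^2-|\nabla_\Sigma q|^2-\Delta_\Sigma q-HY,\\
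|\mathrm{II}|^2+\Ric(\nu,\nu)&\ge\hat R/2-K_\Sigma+\tfrac34H^2,
\end{align*}
the second being a consequence of the Gauss equation. The coefficient of $|\nabla_\Sigma q|^2$ is $\kappa^2/4-\kappa<0$, so \eqref{scal} yields
\[
\int_\Sigma\Big[\lambda+\tfrac34H^2+\kappa HY+\kappa Y^2-|\nabla\mu|\Big]\le\int_\Sigma K_\Sigma\le4\pi .
\]
Now $\frac34H^2+\kappa HY+\kappa Y^2=\frac12\mu^2+\frac14H^2+\kappa(1-\frac\kappa2)Y^2\ge\frac12\mu^2$. Therefore
\begin{equation}\label{area}
|\Sigma|_{\hat g}\le\frac{4\pi}{\lambda-\eps}.
\end{equation}
Let $\Omega'$ be the component of $\Omega$ containing $K$, together with the relatively compact components of its complement. As $M$ has one end, $M\setminus\Omega'$ is connected. As $M$ is simply connected, $\partial\Omega'$ is then connected. So $\partial\Omega'$ is a single surface $\Sigma$ satisfying \eqref{area}.

\smallskip
\noindent\emph{Step 3: the density at infinity.} We return to the metric $g$. We have
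\[
\diver(\rho^{-3}X^\top)=3\rho^{-3}-3\rho^{-5}|X^\top|^2\ge3b^2\rho^{-5}.
\]
Integration over $\Omega'$ gives $3b^2\int_K\rho^{-5}\le\int_\Sigma\rho^{-2}=|\Sigma|_{\hat g}$. Since $K$ and $\eps$ are arbitrary,
\begin{equation}\label{entropy}
3b^2\int_M(|X|^2+b^2)^{-5/2}\le\frac{4\pi}\lambda\qquad\text{for all } b>0.
\end{equation}
In particular, preimages of balls have finite volume. Intrinsic unit balls of a minimal hypersurface have volume bounded below, so $X$ is proper.

By the monotonicity formula, $\theta(R)=|X^{-1}(B_R)|/(\frac43\pi R^3)$ increases to a limit $\Theta$. The left side of \eqref{entropy} equals
\[
20\pi\int_0^\infty\frac{t^4\,\theta(bt)}{(1+t^2)^{7/2}}\,\di t,
\]
which tends to $4\pi\Theta$ as $b\to\infty$. Hence $\Theta\le1/\lambda<2$. By monotonicity again, the area ratios of balls with any centre are at most $\Theta$. So $X$ is a proper embedding.

\smallskip
\noindent\emph{Step 4: the tangent cone at infinity.} Let $\mathcal L$ be the set of non-zero varifold limits of translated and dilated copies of $M$. Its elements are stationary and integral, with densities less than $2$, and their tangent cones lie in $\mathcal L$. Suppose that one of them has a multiplicity one hyperplane as a tangent cone at $x$. Then, by Allard's theorem \cite{Al}, near $x$ it is smooth and the convergence is smooth with multiplicity one.

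A cone in $\mathcal L$ that is invariant along a $2$-plane consists of at most three half-hyperplanes, counted with multiplicity. By stationarity it is a hyperplane, or three distinct half-hyperplanes. In the second case, a circle around the spine would cross the approximating properly embedded hypersurfaces transversally in exactly three points. This is impossible mod $2$.

It follows that a cone $\R\times C'\in\mathcal L$ is smooth away from its axis. The link of $C'$ is then a smooth embedded union of great circles in $\Sp^2$. So it is one great circle, and the cone is a hyperplane.

Consequently a tangent cone at infinity of $M$ is smooth away from the origin, has multiplicity one, and is $\delta$-stable. Its link $N\subset\Sp^3$ is a closed embedded minimal surface of area $4\pi\Theta$, connected by Frankel's theorem. Radial test functions and the sharp Hardy inequality give $\delta\int_N|A_N|^2\le\frac14|N|$. Since $|A_N|^2=2-2K_N$, this reads
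\[
\big(2\delta-\tfrac14\big)|N|\le4\pi\delta\,\chi(N).
\]
Thus $N$ is a sphere, hence an equator by Almgren's theorem \cite{Alm}. So $\Theta=1$, and $M$ is a hyperplane.
\end{proof}

\subsection*{Final remarks}
We have not proved the analogue of Theorem \ref{bern} for $n\ge4$. Corollary \ref{ends}(ii) reduces it to simply connected hypersurfaces with one end. However, for $n=4$ the area bounds for $\mu$-bubbles in \cite{HLW1,Ra} are too large to give $\Theta<2$.

\section{Manifolds with spectral Ricci bounds}\label{sec_spec}

Let $M$ be complete and non-compact, let $U$ be as in Theorem \ref{main}, and put $E=M\setminus U$. Fix an exhaustion $\{M_k\}$ of $M$ by smooth, relatively compact domains containing $\overline U$, and let $\Omega_k=M_k\setminus\overline U$.

A positive function $h\in C^1(E)$, harmonic in the interior, is \emph{minimal} if it is the limit of the solutions of
\[
\Delta h_k=0\ \text{ in }\Omega_k,\qquad h_k=h\ \text{ on }\partial U,\qquad h_k=0\ \text{ on }\partial M_k .
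\]
By the maximum principle, $0\le h_k\le h\le\max_{\partial U}h$. Also by the maximum principle, it is equivalent to ask only that the boundary values on $\partial U$ converge uniformly to $h$, as in \cite{CCMMR}.

We first reduce to $\tau=1$. Under the assumptions of Theorem \ref{main}(i), the function $v=u^\tau h^{1-\tau}$ satisfies
\begin{equation}\label{interp}
\frac{\Delta v}{v}=\tau\frac{\Delta u}{u}-\tau(1-\tau)\Big|\nabla\log\frac uh\Big|^2\le-\tau V.
\end{equation}
This is Pinchover's convexity property, see \cite[Lemma 3.2(ii)]{CCMMR}. Therefore
\begin{equation}\label{H}
\Ric\ge\gamma\,\frac{\Delta v}{v}\,g .
\end{equation}
The estimate will use only \eqref{H}, which is why the sign of $V$ plays no role.

\subsection{Two maximum principles}

For a harmonic function $h$, write $w=|\nabla h|^{1/\gamma}$. Where $w>0$, let $\nu=\nabla h/|\nabla h|$, let $\nabla^\top$ be the gradient along the level sets, and let $B$ be the traceless part of $\nabla^2h|_{\nu^\perp}$. Since $\Delta h=0$,
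\[
|\nabla^2h|^2=\tfrac n{n-1}\big|\nabla|\nabla h|\big|^2+\tfrac1\gamma\big|\nabla^\top|\nabla h|\big|^2+|B|^2 .
\]
Bochner's formula then gives, for every positive $v\in C^2$,
\begin{equation}\label{boch}
\diver\Big(v^2\nabla\frac wv\Big)=\frac{vw}\gamma\left[\Ric(\nu,\nu)-\gamma\frac{\Delta v}v+\frac{|B|^2+\gamma^{-1}|\nabla^\top|\nabla h||^2}{|\nabla h|^2}\right].
\end{equation}

\begin{lemma}\label{strong}
Assume \eqref{H} on a connected open set where $h$ is harmonic. If $w/v$ attains a positive maximum there, then it is constant, and
\[
\Ric(\nu,\nu)=\gamma\,\Delta v/v,\qquad B=0,\qquad\nabla^\top|\nabla h|=0 .
\]
In particular, the integral curves of $\nu$ are geodesics and $\di h/|\nabla h|$ is closed. The level sets of $h$ are umbilic, with mean curvature $-\partial_\nu\log|\nabla h|$.
\end{lemma}

\begin{proof}
By \eqref{boch} and the strong maximum principle, the set where the maximum is attained is open. It is also closed. So $w/v$ is constant, and each non-negative term in \eqref{boch} vanishes. The last assertions follow from $\nabla_\nu\nu=\nabla^\top\log|\nabla h|$ and $\diver(|\nabla h|\nu)=0$.
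\end{proof}

This local principle gives no control at infinity. For that we use curves. For a Lipschitz curve $\sigma$ let
\[
L(\sigma)=\int_\sigma v^\gamma\,\di s,\qquad\text{and set}\qquad a=\frac{n-3}{n-1}.
\]

\begin{lemma}[\textbf{Key Lemma}]\label{key}
Let $0<v\in C^2$ satisfy \eqref{H} near a geodesic $\sigma:[0,\ell]\to M$ of the metric $v^{2\gamma}g$, parametrized by $g$-arclength, with $\ell>0$. Let $\zeta$ be smooth near $x=\sigma(0)$, let $h$ be harmonic near $y=\sigma(\ell)$, and let $C>0$. For a curve $\tilde\sigma$ from $\tilde x$ to $\tilde y$, set
\begin{equation}\label{Phi}
\Phi(\tilde\sigma)=h(\tilde y)+C\,L(\tilde\sigma)-\zeta(\tilde x).
\end{equation}
\begin{itemize}
\item[(a)] If $\sigma$ minimizes $\Phi$ among nearby curves, then $\Delta\zeta(x)\le0$.
\item[(b)] If $\sigma$ minimizes $\Phi$ among nearby curves ending at $y$, then
\[
\Delta\zeta(x)\le C(n-1)\,v(x)^{\frac2{n-2}}\,L(\sigma)^a\,\ell^{-1-a}.
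\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $F=\gamma\log v$ and $T=\sigma'$. Primes on $F$ denote derivatives along $\sigma$. Take $\psi\in C^2([0,\ell])$, with $\psi(\ell)=0$ in case (b). Let $\varphi=e^{-F/(n-1)}\psi$, and let $e_i$, $\sigma_{i,t}$ and $L_i(t)$ be as in Proposition \ref{second} of the Appendix.

Each function $t\mapsto\Phi(\sigma_{i,t})$ has a minimum at $0$, and $L_i'(0)=0$. As $\psi$ is arbitrary, $\nabla\zeta(x)$ is parallel to $T$. In case (a), so is $\nabla h(y)$.

Next, prolong $\sigma$ slightly at both ends as a geodesic of $v^{2\gamma}g$. The function $s\mapsto C\int_s^\ell e^F-\zeta(\sigma(s))$ has a local minimum at $0$. Since $\nabla_TT\perp\nabla\zeta(x)$, its second derivative gives
\begin{equation}\label{tx}
\nabla^2\zeta(T,T)\le-Ce^FF'\qquad\text{at } x.
\end{equation}
In case (a), the function $s\mapsto h(\sigma(s))+C\int_0^se^F$ has a local minimum at $\ell$. As $h$ is harmonic,
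\begin{equation}\label{ty}
\sum_{i=1}^{n-1}\nabla^2h(e_i,e_i)=-\nabla^2h(T,T)\le Ce^FF'\qquad\text{at } y.
\end{equation}

Summing the second derivatives of $\Phi(\sigma_{i,t})$ at $t=0$, we get
\[
0\le\varphi(\ell)^2\sum_i\nabla^2h(e_i,e_i)-\varphi(0)^2\big[\Delta\zeta-\nabla^2\zeta(T,T)\big]+C\sum_iL_i''(0).
\]
The first term is absent in case (b). We insert \eqref{tx}, \eqref{ty} and \eqref{index}. The boundary terms containing $F'$ cancel, and we are left with
\[
\psi(0)^2\,v(x)^{-\frac2{n-2}}\,\Delta\zeta(x)\le C(n-1)\int_0^\ell e^{aF}(\psi')^2 .
\]
In case (a), take $\psi\equiv1$. In case (b), take $\psi(s)=\eta^{-1}\int_s^\ell e^{-aF}$ with $\eta=\int_0^\ell e^{-aF}$. The last integral is then $1/\eta$, and H\"older's inequality gives $\ell^{1+a}\le L(\sigma)^a\,\eta$.
\end{proof}

\subsection{The gradient estimate}

We first prove the estimate with some constant.

\begin{proposition}\label{rough}
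Let $0<v\in C(E)$ be $C^2$ and satisfy \eqref{H} in the interior of $E$. Let $h$ be a minimal harmonic function in $E$. Then $|\nabla h|\le Cv^\gamma$ in $E$ for some constant $C$.
\end{proposition}

\begin{proof}
Let $S=\sup_Eh$ and $K=\{x\in E:\dist(x,\partial U)\le1\}$. Fix
\[
C>\max\Big\{\max_K\frac{|\nabla h|}{v^\gamma},\ \frac S{\min_Kv^\gamma}\Big\}.
\]
For a curve $\sigma$ in $E$ from $x$ to $y$, we claim that
\begin{equation}\label{avoid}
h(y)+CL(\sigma)<h(x)\quad\Longrightarrow\quad L(\sigma)<S/C\ \text{ and }\ \sigma\cap\partial U=\emptyset .
\end{equation}
The length bound is clear, and it prevents $\sigma$ from joining $\partial U$ to $E\setminus K$. So if $\sigma$ met $\partial U$, it would lie in $K$. There $|\nabla h|\le Cv^\gamma$, which gives $h(x)-h(y)\le CL(\sigma)$, a contradiction.

Fix $k$ and $\eps>0$. Let $\xi\ge0$ solve $\Delta\xi=-1$ in $\Omega_k$ with zero boundary values, and put $\zeta=h_k-\eps\xi$. Then
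\[
\Delta\zeta=\eps,\qquad\zeta\le h\ \text{ in }\overline\Omega_k,\qquad\zeta=0\ \text{ on }\partial M_k .
\]
For $R>0$ the set $D_R=\{x\in E:\dist(x,\Omega_k)\le R+1\}$ is compact, because $g$ is complete. Consider the functional \eqref{Phi} on Lipschitz curves in $D_R$ starting in $\overline\Omega_k$, constant curves included. It attains its minimum, by the Arzel\`a--Ascoli theorem and the lower semicontinuity of $L$.

Suppose that the minimum is negative, and let $\sigma$ be a minimizer, from $x$ to $y$. Then
\[
0<h(y)+CL(\sigma)<\zeta(x)\le h(x).
\]
Hence $\sigma$ is non-constant and $x\notin\partial M_k$. By \eqref{avoid}, $\sigma$ avoids $\partial U$ and $L(\sigma)<S/C$. In particular $x\in\Omega_k$.

Parametrize $\sigma$ by $g$-arclength on $[0,\ell]$. Its restriction to $[0,\min\{\ell,R\}]$ lies in the interior of $D_R$ and locally minimizes $L$. So this restriction is a geodesic of $v^{2\gamma}g$. If $\ell\le R$, Lemma \ref{key}(a) gives $\eps\le0$, which is absurd. If $\ell>R$, we vary $\sigma|_{[0,R]}$ and keep the rest of $\sigma$ fixed. Lemma \ref{key}(b) then gives
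\[
\eps\le C(n-1)\Big(\max_{\overline\Omega_k}v\Big)^{\frac2{n-2}}\Big(\frac SC\Big)^aR^{-1-a}.
\]
This is false for large $R$.

Thus $\Phi\ge0$ for all large $R$. Every curve in $E$ lies in $D_R$ for $R$ large, so
\[
h_k(x)-\eps\xi(x)\le h(y)+CL(\sigma)
\]
for every curve $\sigma$ in $E$ from a point $x\in\Omega_k$ to a point $y$. Let $\eps\to0$ and then $k\to\infty$. By the minimality of $h$, we get $h(x)-h(y)\le CL(\sigma)$. Short curves in the direction of $-\nabla h$ give $|\nabla h|\le Cv^\gamma$.
\end{proof}

To obtain the sharp constant, we apply Proposition \ref{rough} to the smallest possible weight.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $v=u^\tau h^{1-\tau}$. Let $-\gamma V_0$ be the lowest eigenvalue of $\Ric$, a locally Lipschitz function. By \eqref{H}, $\Delta v+V_0v\le0$. As $v>0$ on $\overline\Omega_k$, the operator $\Delta+V_0$ satisfies the maximum principle in $\Omega_k$. So we can solve
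\[
\Delta v_k+V_0v_k=0\ \text{ in }\Omega_k,\qquad v_k=v\ \text{ on }\partial U,\qquad v_k=0\ \text{ on }\partial M_k,
\]
and $0\le v_k\le v_{k+1}\le v$. The limit $v_*\le v$ is a $C^2$ solution in the interior of $E$. It is continuous up to $\partial U$, where it equals $v$, and it is positive by the strong maximum principle.

The function $v_*$ satisfies \eqref{H}. Hence $w\le C'v_*$ for some $C'$, by Proposition \ref{rough}. With $C=\max_{\partial U}w/v$, define on $\overline\Omega_k$
\[
z=\frac{w-Cv_*-C'(v_*-v_k)}{v_*}.
\]
Then $z\le0$ on both $\partial U$ and $\partial M_k$. On $\{z>0\}$ we have $w>0$. Since $v_k$ and $v_*$ solve the same equation, \eqref{boch} gives there
\[
\diver(v_*^2\nabla z)=\diver\Big(v_*^2\nabla\frac w{v_*}\Big)\ge0 .
\]
By the maximum principle, $z\le0$ in $\Omega_k$. Letting $k\to\infty$, we conclude that $w\le Cv_*\le Cv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
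Let $r=\dist(\cdot,o)$, $\omega=|\Sp^{n-1}|$ and $v=u^\tau\gr^{1-\tau}$. The standard asymptotics at the pole \cite{Mi} are
\[
u\sim\gr\sim\frac{r^{2-n}}{(n-2)\omega},\qquad\nabla\gr=-\frac{r^{1-n}}\omega\big(\nabla r+o(1)\big).
\]
Thus $|\nabla\gr|^{1/\gamma}/v\to(n-2)\omega^{1/(n-1)}$ at $o$. Applying (i) with $U=B_\eps(o)$ and letting $\eps\to0$ gives \eqref{green}.

Assume that equality holds at some point. By Lemma \ref{strong} it holds in all of $M\setminus\{o\}$, and $Z=-\nabla\gr/|\nabla\gr|$ is a geodesic vector field with
\begin{equation}\label{eq}
\Ric(Z,Z)=-\gamma\tau V=\gamma\,\Delta v/v .
\end{equation}
Near $o$ we have $\langle Z,\nabla r\rangle\ge\frac12$. So the backward integral curves of $Z$ starting there reach $o$ in finite time. They are geodesics, hence $Z=\nabla r$ near $o$.

Every geodesic issuing from $o$ is therefore an integral curve of $Z$. It never returns to $o$, since $\gr$ decreases along it, and two distinct such geodesics cannot meet. Thus $\exp_o$ is injective, $o$ has no cut points, and $Z=\nabla r$ in $M\setminus\{o\}$.

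It follows that $\gr=\gr(r)$. The geodesic spheres are umbilic, with mean curvature $-\gr''/\gr'$ depending only on $r$. Hence $g=\di r^2+f(r)^2g_{\Sp^{n-1}}$. On such a model
\[
|\nabla\gr|=f^{1-n}/\omega,\qquad\Ric(\partial_r,\partial_r)=-(n-1)f''/f .
\]
Together with \eqref{eq}, this gives the formulas in the statement, and also the converse.

Finally, let $0<\tau<1$. By \eqref{eq}, equality holds in \eqref{interp}, so $u/\gr$ is constant and $V\equiv0$. Thus $\tau V\equiv0$ whenever $\tau<1$. Then $f''=0$ and $M=\R^n$.
\end{proof}

\subsection{Manifolds with two ends}

\begin{proof}[Proof of Corollary \ref{ends}]
(i) Let $u>0$ solve $\Delta u+Vu=0$ in $M$. Choose $U$ so that $E$ has two non-parabolic components, and call one of them $E_1$. Consider the harmonic functions in $M_k$ with boundary values $1$ on $\partial M_k\cap E_1$ and $0$ on the rest of $\partial M_k$. By Li \& Tam \cite{LT}, a subsequence converges to a non-constant harmonic function $h$ with $0<h<1$.

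By construction, the function equal to $1-h$ on $E_1$ and to $h$ on $E\setminus E_1$ is minimal. By Theorem \ref{main}(i) with $\tau=1$, the supremum of $w/u$ over $M$ is attained in $\overline U$. So Lemma \ref{strong} applies on $M$, and $\Ric(\nu,\nu)=-\gamma V$.

The flow of the unit field $\nu$ is complete and preserves the closed form $\di h/|\nabla h|$. Hence it permutes the components of the level sets of $h$. Let $P$ be such a component. As $h$ increases strictly along the flow, the flow maps $\R\times P$ diffeomorphically onto an open set. The open sets obtained in this way partition $M$, so $M=\R\times P$.

The slices are umbilic, and their mean curvature $-\partial_t\log|\nabla h|$ depends only on $t$. Thus $g=\di t^2+f(t)^2g_P$, and $\Ric(\nu,\nu)=-\gamma V$ becomes $V=(n-2)f''/f$. If $P$ were non-compact, $M$ would have one end.

(ii) Every end of a complete minimal hypersurface in $\R^{n+1}$, $n\ge3$, is non-parabolic, by the Michael--Simon inequality \cite{CSZ}. If $M$ has more than one end, then $A\not\equiv0$, and the proof of (i) with $V=\frac{n-2}n|A|^2$ gives
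\[
|A\nu|^2=\frac{n-1}n|A|^2 .
\]
As $A$ is traceless, it has an eigenvalue of multiplicity $n-1$ wherever $A\ne0$. By do Carmo \& Dajczer \cite[Section 4]{dCD}, a minimal hypersurface with this property is locally part of a catenoid. By analyticity, all of $M$ is mapped into one catenoid. Being complete, $M$ covers it. The catenoid is simply connected for $n\ge3$, so the covering is trivial.
\end{proof}

\subsection{Failure of the estimate for $\tau>1$}

Fix $\tau>1$ and $n\ge3$. In both examples, $V>0$, \eqref{spec} holds, $-\Delta-V$ is subcritical, and $u$ is its minimal Green kernel.

\begin{example}\label{ex1}
In hyperbolic space take $V=(n-2)/\tau$, which is less than $(n-1)^2/4$. Let $\beta\in(0,1)$ solve $\beta(n-1-\beta)=V$. As $r\to\infty$,
\[
u\asymp e^{-(n-1-\beta)r},\qquad\gr\asymp|\nabla\gr|\asymp e^{-(n-1)r}.
\]
Since $\tau\beta=\frac{n-2}{n-1-\beta}<1$, we get
\[
|\nabla\gr|^{\frac{n-2}{n-1}}u^{-\tau}\gr^{\tau-1}\asymp e^{(1-\tau\beta)r}\to\infty .
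\]
\end{example}

\begin{example}\label{ex2}
We show that no locally bounded function $\Psi$ on $(0,\infty)^2$ gives $|\nabla\gr|\le\Psi(u,\gr)$ on all such manifolds.

Write the catenoid as $\di t^2+f(t)^2g_{\Sp^{n-1}}$, with $f\asymp1+|t|$. Take $\tau V=(n-2)f''/f=\frac{n-2}n|A|^2$. Then $f^{2-n}$ is a strict supersolution of $\Delta+V$.

Place the pole at $t=T\gg1$. We use the symmetry of the kernels, and compare them with $\int_t^\infty f^{1-n}$ from below and with $f^{2-n}$ from above. This gives, with constants independent of $T$,
\[
c\,T^{2-n}\le\gr\le u\le C\,T^{2-n}\qquad\text{on }\{t=0\}.
\]
For $t<T$, the spherical mean $m(t)$ of $\gr$ is harmonic and vanishes at $-\infty$. So it is a multiple of $\int_{-\infty}^tf^{1-n}$, and $m'(0)\ge c'\,T^{2-n}$. Hence $|\nabla\gr|\ge c'\,T^{2-n}$ at some point of $\{t=0\}$. For the rescaled data $(T^{-2}g,T^2V)$, at that point we have $u\asymp\gr\asymp1$ and $|\nabla\gr|\ge c'\,T$.
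\end{example}

\section{Appendix}

We compute the second variation used in Lemma \ref{key}. Let $v$, $\sigma$, $T$ and $F=\gamma\log v$ be as there, so that $L=\int e^F\di s$. The geodesic equation is $\nabla_TT=(\nabla F)^\perp$. As $F\in C^2$, the curve $\sigma$ is $C^3$. Let $e_1,\dots,e_{n-1}$ be an orthonormal frame of $T^\perp$ that is parallel for the normal connection.

\begin{proposition}\label{second}
For $\psi\in C^2([0,\ell])$ let $\varphi=e^{-F/(n-1)}\psi$, and set
\[
\sigma_{i,t}(s)=\exp_{\sigma(s)}\big(t\varphi(s)e_i(s)\big),\qquad L_i(t)=L(\sigma_{i,t}),
\]
where $\exp$ refers to $g$. Then $L_i'(0)=0$, and \eqref{H} implies
\begin{equation}\label{index}
\sum_{i=1}^{n-1}L_i''(0)\le-\Big[e^F\varphi^2F'\Big]_0^\ell+(n-1)\int_0^\ell e^{aF}(\psi')^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $F_i=\langle\nabla F,e_i\rangle$, so that $\nabla_Te_i=-F_iT$. The curves $t\mapsto\sigma_{i,t}(s)$ are geodesics of $g$. Hence, at $t=0$,
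\begin{align*}
\partial_t|\sigma_{i,t}'|&=-\varphi F_i,&\partial_t^2|\sigma_{i,t}'|&=(\varphi')^2-\varphi^2\,\mathrm{Sec}(e_i,T),\\
\partial_te^F&=e^F\varphi F_i,&\partial_t^2e^F&=e^F\varphi^2\big(\nabla^2F(e_i,e_i)+F_i^2\big).
\end{align*}
This gives $L_i'(0)=0$. Along $\sigma$ we have $F''=\nabla^2F(T,T)+\sum_iF_i^2$, and therefore
\[
\sum_iL_i''(0)=\int_0^\ell e^F\Big[(n-1)(\varphi')^2+\varphi^2\big(\Delta F-\Ric(T,T)-F''\big)\Big].
\]
Since $\gamma\Delta v/v=\Delta F+|\nabla F|^2/\gamma$, inequality \eqref{H} yields $\Delta F-\Ric(T,T)\le-(F')^2/\gamma$. We integrate the term with $F''$ by parts and use $1-\frac1\gamma=\frac1{n-1}$:
\[
\sum_iL_i''(0)\le-\Big[e^F\varphi^2F'\Big]_0^\ell+\int_0^\ell e^F\Big[(n-1)(\varphi')^2+2\varphi\varphi'F'+\frac{\varphi^2(F')^2}{n-1}\Big].
\]
The last integrand equals $(n-1)e^F\big(\varphi'+\frac{\varphi F'}{n-1}\big)^2=(n-1)e^{aF}(\psi')^2$.
\end{proof}

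\begin{thebibliography}{99}\small
\bibitem{Al} W.K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).
\bibitem{Alm} F.J. Almgren, \emph{Some interior regularity theorems for minimal surfaces and an extension of Bernstein's theorem}, Ann. of Math. 84 (1966).
\bibitem{AC} B. Andrews, J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE 6 (2013).
\bibitem{BF} S. Borghini, M. Fogagnolo, \emph{Comparison geometry for substatic manifolds and a weighted isoperimetric inequality}, arXiv:2307.14618.
\bibitem{CCMMR} X. Cabr\'e, G. Catino, L. Mari, P. Mastrolia, A. Roncoroni, \emph{Gradient estimates for the Green kernel under spectral Ricci bounds, and the stable Bernstein theorem in $\R^4$}, arXiv:2604.14393.
\bibitem{CSZ} H.-D. Cao, Y. Shen, S. Zhu, \emph{The structure of stable minimal hypersurfaces in $\R^{n+1}$}, Math. Res. Lett. 4 (1997).
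\bibitem{CMMR} G. Catino, L. Mari, P. Mastrolia, A. Roncoroni, \emph{Criticality, splitting theorems under spectral Ricci bounds and the topology of stable minimal hypersurfaces}, arXiv:2412.12631.
\bibitem{CZ} X. Cheng, D. Zhou, \emph{Manifolds with weighted Poincar\'e inequality and uniqueness of minimal hypersurfaces}, Comm. Anal. Geom. 17 (2009).
\bibitem{CL1} O. Chodosh, C. Li, \emph{Stable anisotropic minimal hypersurfaces in $\R^4$}, Forum Math. Pi 11 (2023).
\bibitem{CL2} O. Chodosh, C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024).
\bibitem{Co} T.H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. 209 (2012).
\bibitem{dCD} M. do Carmo, M. Dajczer, \emph{Rotation hypersurfaces in spaces of constant curvature}, Trans. Amer. Math. Soc. 277 (1983).
\bibitem{FS} D. Fischer-Colbrie, R. Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980).
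\bibitem{HLW1} H. Hong, H. Li, G. Wang, \emph{On $\delta$-stable minimal hypersurfaces in $\R^{n+1}$}, preprint (2024).
\bibitem{HLW2} H. Hong, H. Li, G. Wang, \emph{The stable Bernstein theorem in $\R^7$}, arXiv:2609.15720.
\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).
\bibitem{LT} P. Li, L.-F. Tam, \emph{Harmonic functions and the structure of complete manifolds}, J. Differential Geom. 35 (1992).
\bibitem{LW} P. Li, J. Wang, \emph{Weighted Poincar\'e inequality and rigidity of complete manifolds}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).
\bibitem{MP} S. Mannella, M. Pozzetta, \emph{Sharp warped product spectral splitting and applications}, arXiv:2612.02254.
\bibitem{Mi} C. Miranda, \emph{Partial differential equations of elliptic type}, Springer, 1970.
\bibitem{Ra} M. Ranieri, \emph{Minimal hypersurfaces of finite $\delta$-index in $\R^4$ and $\R^5$}, arXiv:2609.14317.
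\bibitem{SY} Y. Shen, R. Ye, \emph{On stable minimal surfaces in manifolds of positive bi-Ricci curvatures}, Duke Math. J. 85 (1996).
\bibitem{TZ} L.-F. Tam, D. Zhou, \emph{Stability properties for the higher dimensional catenoid in $\R^{n+1}$}, Proc. Amer. Math. Soc. 137 (2009).
\bibitem{Wy} W. Wylie, \emph{A warped product version of the Cheeger--Gromoll splitting theorem}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{Zh} J. Zhu, \emph{Width estimate and doubly warped product}, Trans. Amer. Math. Soc. 374 (2021).
\end{thebibliography}

\end{document}
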